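# Leaving the melonic sector: renormalizable interactions in group field theories with closure constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the melonic hypothesis from the classification of power-counting renormalizable tensorial group field theories with closure constraint. Let $d$ be the rank and $D$ the dimension of the group. We prove that a finite set of connected interactions is renormalizable if and only if each of them passes a finite test on one-vertex graphs. This holds for all valencies when $D(d-2)\neq4$, and up to valency $10$ when $D(d-2)=4$. Besides the eight melonic pairs $(d,D)$, exactly ten pairs support a renormalizable interaction, and only one of the ten appears to have been known. For eight of them we list all such interactions. We also show that the rank-$3$ model on ${\rm SU}(2)$ admits renormalizable interactions of arbitrarily large valency.

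*Key words:* group field theory; tensor models; renormalization; power counting

## 1 Introduction

Tensorial group field theories (TGFTs) with closure constraint describe a field on $d$ copies of a compact Lie group $G$, with interactions labelled by colored graphs called bubbles. Their power counting depends on $G$ only through $D=\dim G$. Throughout this paper we write
$$x:=D(d-2).$$

The classification reviewed by Carrozza [1, Table 1] goes back to Carrozza, Oriti and Rivasseau [2], with Abelian examples in [3, 4]. It consists of the eight pairs $(d,D)$ with $x\le4$. As stressed in [1], it assumes that melonic interactions are present, and the non-melonic case is posed there as an open problem. Krajewski and Toriumi [5] listed the bubbles, melonic or not, which are renormalizable under the melonic scaling. Their just-renormalizable models again have $x\in\{3,4\}$.

The closest work to ours is by Carrozza, Lahoche and Oriti [6]. They proved that the rank-$4$ model on ${\rm SU}(2)$, for which $x=6$, is renormalizable with necklace bubbles [7] up to order $6$. They also bounded the dimension of any coupling from above, using one-vertex two-point graphs. They left open whether further bubbles of higher valency are renormalizable. Related results without closure constraint can be found in [8, 9].

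We give a necessary and sufficient criterion for arbitrary bubbles, and derive the classification from it. In particular, renormalizability turns out to be a property of individual bubbles: mixing interactions never creates an obstruction. Like the table of [1], our results concern power counting. Their limits are spelled out in Section 5.

Three ingredients of the proof have precedents. Counting along two opposite orderings is the analogue, for exponents, of the operator-norm bounds of Mingo and Speicher [10] and of the Cauchy–Schwarz bounds of [11]. Rings of mirror copies come from the moment method for operator norms (see, e.g., [12]). Reconnecting the lines of a small cut is a familiar device in tensor models (see, e.g., [13]).

The paper is organized as follows. Section 2 states the results. The criterion is proved in Section 3, and applied in Section 4.

## 2 Models and main results

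### 2.1 Graphs and degree of divergence

We take $d\ge3$ and the Laplacian propagator, projected on gauge invariant fields. A *bubble* is a bipartite graph with white and black nodes, in which each node meets exactly one edge of each color $1,\dots,d$. Its *valency* $2n$ is its number of nodes. A *model* is a finite set $\mathcal B$ of connected bubbles with $n\geq2$. We assume that $\mathcal B$ is stable under the exchange of white and black, as it is for a real action. Mass insertions only lower the degree and are ignored.

The *vertices* of a Feynman graph $\mathcal G$ are bubbles. Its $L$ *lines* join white nodes to black nodes, and its $N$ unpaired nodes are the external legs. A *face* is a maximal path which alternates between lines and edges of one color. Let $F$ be the number of closed faces, and $R$ the rank of the incidence matrix between lines and closed faces. The degree of divergence is [2, 3]
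$$\omega(\mathcal G)=-2L+D(F-R).$$
It is exact for Abelian $G$. For non-Abelian $G$ it is an upper bound, which is attained by contractible graphs [2].

**Definition 2.1.** Following [1], a model is *(power-counting) renormalizable* if, on connected graphs with $N\ge2$, the degree $\omega$ is bounded above and is negative for all large enough $N$.

It is convenient to see $F-R$ as a dimension. A *flow* on a bubble, or on a subgraph of one, assigns rational numbers to the edges so that the sum at each node vanishes. We write $p(a)\in\mathbb Q^d$ for the values at the node $a$, with $0$ for missing edges. A *configuration* of $\mathcal G$ is a flow on its bubbles such that $p(a)=p(\bar a)$ for every line $(a,\bar a)$. It is therefore constant along faces.

For a set $S$ of external legs, let $z_{\mathcal G}(S)$ be the dimension of the space of configurations which vanish at the external legs outside $S$. Then
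$$z(\mathcal G):=z_{\mathcal G}(\varnothing)=F-R,\qquad \omega=Dz-2L .$$
The *boundary* $\partial\mathcal G$ is the bubble whose nodes are the external legs and whose edges are the open faces. A *tadpole* on $b$ is a graph with $N\geq2$ whose only vertex is $b$. We allow it to have no line.

**Lemma 2.2.**

(a) For a single external leg $a$, one has $z_{\mathcal G}(\{a\})=z(\mathcal G)$.

(b) Cutting any line of a vacuum graph lowers $z$ by exactly $d-1$.

(c) Let $S$ be a set of nodes of a bubble. The flows on the subgraph induced by $S$ form a space of dimension
$$k(S)=\frac{(d-2)|S|}{2}-\sum_P\frac{e(P)-2}{2}.\tag{2.1}$$
Here $P$ runs over the components of this subgraph and $e(P)$ counts the edges leaving $P$. The number $e(P)$ is even if $P$ has as many white as black nodes, and is at least $d$ otherwise.

(d) Suppose that a line of a tadpole $v$ is parallel to $\mu\ge1$ edges. Contract it, by deleting its two nodes and reconnecting the remaining edges color by color. The resulting tadpole $v'$ satisfies $z_v(S)=\mu-1+z_{v'}(S)$ for all $S$.

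*Proof.* (a) Every open face starting at $a$ ends at another leg.

(b) Any $d$ numbers with zero sum, one for each color, define a configuration. The value on a given line therefore ranges over a space of dimension $d-1$. The kernel of this evaluation is counted by the cut graph.

(c) Flows on a bipartite graph form its cycle space, and $P$ has $(d|P|-e(P))/2$ edges. The numbers of edges leaving $P$ from white and from black nodes differ by $d$ times the imbalance of $P$.

(d) The constraint on the line can be solved for its $\mu$ faces of length one, leaving $\mu-1$ free parameters. $\square$

### 2.2 A one-vertex criterion

A *splitting* of a tadpole $v$ is a partition $(S,S',E)$ of its external legs with $S$ and $S'$ non-empty. We call a bubble $b$ of valency $2n$ *admissible* if every splitting of every tadpole $v$ on $b$ satisfies
$$\frac D2\big[z_v(S)+z_v(S')\big]+|E|\le 2n,\qquad\text{strictly if }E\ne\varnothing. \tag{2.2}$$
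This is a finite test in linear algebra. We also define
$$M(b):=\max_{v,\;E=\varnothing}\big[z_v(S)+z_v(S')\big],\qquad \delta_b:=2n-\frac D2M(b).$$

**Theorem 2.3.**

1. All bubbles of a renormalizable model are admissible.
2. Conversely, a model made of admissible bubbles is renormalizable if $x\ne4$. The same holds for $x=4$ if all valencies are at most $10$.
3. For $x\le3$, a bubble is admissible if and only if its two-point tadpoles have $\omega\le2$ and its other tadpoles have $\omega\le1$.
4. For $x\ge5$, a bubble is admissible if and only if $\delta_b\ge0$. Every connected graph with $N\geq 2$ and admissible vertices $b_1,\dots,b_V$ then satisfies
$$\omega\le\frac x2-\frac{x-4}{4}N-\sum_{i=1}^V\delta_{b_i},\tag{2.3}$$
and no $\delta_b$ can be replaced by a larger number.

For $x\geq5$, the number $\delta_b$ thus plays the role of the canonical dimension of $b$.

### 2.3 Classification of models

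A quartic bubble is a square whose sides have multiplicities $m,d-m,m,d-m$, with $m\ge d/2$. We denote it by $Q_m$. It is connected for $m\le d-1$ and melonic for $m=d-1$.

A sextic bubble is given by permutations $\sigma_1,\dots,\sigma_d\in S_3$, which map white nodes to their black neighbors. Its *type* $(a_1a_2a_3|a_1'a_2'a_3')$ records how often each of the three even and three odd permutations occurs. With $a=\sum a_i$ and $a'=\sum a_i'$, we set
$$\kappa:=\max_i\{0,\;2a_i-a,\;2a_i'-a'\}.$$
Thus $\kappa=0$ means that both triples obey the triangle inequalities. The type $(111|000)$ is the graph $K_{3,3}$.

**Theorem 2.4.** Let $x\ge5$. Admissible bubbles exist exactly for the ten pairs of Table 1, and they have $n\le x/(x-4)$. The table lists all admissible bubbles of valency $4$ and $6$. In particular it is complete for $x\ge6$.

| $(d,D)$ | $x$ | Quartic bubbles $[\delta_b]$ | Sextic bubbles $[\delta_b]$ | Higher valency |
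|---|---|---|---|---|
| $(3,5)$ | 5 | none | $K_{3,3}$ $[1]$ | 8 or 10, iff $\delta_b\ge0$ |
| $(7,1)$ | 5 | $Q_4$ $[1]$, $Q_5$ $[0]$ | $\kappa=0$ $[1]$, $\kappa=1$ $[0]$ | 8 or 10, iff $\delta_b\ge0$ |
| $(3,6)$ | 6 | none | $K_{3,3}$ $[0]$ | none |
| $(4,3)$ | 6 | $Q_2$ $[1]$ | $(220\vert000)$, $(110\vert110)$, $(211\vert000)$ $[0]$ | none |
| $(5,2)$ | 6 | $Q_3$ $[0]$ | $(221\vert000)$, $(111\vert110)$ $[0]$ | none |
| $(8,1)$ | 6 | $Q_4$ $[1]$, $Q_5$ $[0]$ | $\kappa=0$ $[0]$ | none |
| $(9,1)$ | 7 | $Q_5$ $[0]$ | none | none |
| $(4,4)$ | 8 | $Q_2$ $[0]$ | none | none |
| $(6,2)$ | 8 | $Q_3$ $[0]$ | none | none |
| $(10,1)$ | 8 | $Q_5$ $[0]$ | none | none |

*Table 1.* Renormalizable interactions for $x\ge5$. Types are given up to reordering and exchanging the two triples. Only the pair $(4,3)$ appears in [6].

## 3 Power-counting theorem

### 3.1 Ring graphs and necessity

Fix a splitting of a tadpole $v$, and let $\theta$ be the left side of (2.2) minus $2n$. Arrange $2q$ vertices in a ring, alternating $v$ with its mirror image. Join consecutive vertices alternately along $S$ and along $S'$, each leg to its own mirror copy. This graph has $N=2q|E|$ and $2L=2q(2n-|E|)$.

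Each vertex carries $z(v)$ independent configurations which vanish on all its legs. Each link along $S$ carries $z_v(S)-z(v)$ further ones, obtained by placing the same configuration on its two vertices. The same holds for $S'$. Hence $z\ge q\,[z_v(S)+z_v(S')]$, and
$$\omega\ge2q\theta .$$

If $E\ne\varnothing$ and $\theta\ge0$, we obtain divergent graphs with arbitrarily many legs. If $E=\varnothing$, we cut one line and obtain, by Lemma 2.2(b), two-point graphs with
$$\omega\ge2q\theta-D(d-1)+2 .$$
Their degree is unbounded if $\theta>0$. This proves part 1 of Theorem 2.3. A splitting which realizes $M(b)$ has $\theta=-\delta_b$, which proves the optimality statement in part 4.

### 3.2 Bounds on tadpoles

Let $b'$ be a possibly disconnected bubble with $2n'$ nodes. Let $M_0(b')$ be the maximum of $k(T)+k(T^c)$ over partitions of its nodes into two non-empty sets. If $b'$ is connected, let $\lambda\in[2,d]$ be its edge connectivity. We claim that
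$$M_0(b')=\begin{cases}(d-2)n'+2-\lambda&\text{if $b'$ is connected},\\ (d-2)n'+C&\text{if $b'$ has $C\ge2$ components},\end{cases}\tag{3.1}$$
and that every splitting of the nodes of $b'$ satisfies
$$k(S)+k(S')+\frac{d-2}{2}|E|\le M_0(b').\tag{3.2}$$

Indeed, by (2.1) the left side of (3.2) equals $(d-2)n'-\sum_P(e(P)-2)/2$. The sum runs over the components induced by $S$ and by $S'$, so it has at least two terms. If $b'$ is connected, each of them has $e(P)\ge\lambda$, and a minimum cut gives equality. Otherwise $e(P)\ge2$ except for whole components of $b'$, and equality holds when $T$ is one component. In both cases
$$M_0(b')\ge(d-2)(n'-1).\tag{3.3}$$

Now let $v$ be a tadpole on $b$. Contract lines parallel to edges for as long as possible. This leaves a tadpole $v'$ on a bubble $b'$, with $j$ lines, none of which is parallel to an edge. By Lemma 2.2(d), $z_v(S)=z_0+z_{v'}(S)$ for a constant $z_0$. The tadpole formed by the contracted lines alone shows that $2z_0+M_0(b')\le M(b)$.

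**Lemma 3.1.** Suppose that $j\le1$, or that $j\le3$ and $|S|=|S'|=1$. Then
$$z_v(S)+z_v(S')+\frac{d-2}{2}|E|\le2z_0+M_0(b')\le M(b).$$

*Proof.* We work on $v'$. For $j=0$ the claim is (3.2).

Let $j=1$, with line $(a,\bar a)$. Let $d_1$ be the number of colors for which the neighbors of $a$ and of $\bar a$ both lie in $S$. Define $d_2$ likewise for $S'$, so that $d_1+d_2\le d$. In a configuration counted by $z_{v'}(S)$, the vector $p(a)$ is supported on the first $d_1$ of these colors and has zero sum. Therefore
$$z_{v'}(S)\le k(S)+\max(d_1-1,0),$$
and similarly for $S'$.

If $d_1,d_2\ge1$, the two corrections add up to at most $d-2$, and we apply (3.2) with $a,\bar a$ added to $E$. If $d_2=0$, then $z_{v'}(S')=k(S')$ and $z_{v'}(S)\le k(S\cup\{a,\bar a\})$, and we apply (3.2) with $a,\bar a$ added to $S$. The case $d_1=0$ is symmetric.

Let $j\in\{2,3\}$ and $|S|=|S'|=1$. By Lemma 2.2(a) we must show that
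$$2z(v')+(d-2)(n'-j-1)\le M_0(b').$$
By (3.3), it is enough that $z(v')\le(d-2)j/2$. Each closed face contains at least two lines, so $F\le dj/2$. This settles the case $R=j$.

Suppose that $R<j$. Any three of the vectors $110,101,011,111$ are independent, so the faces have at most two distinct supports. Some line then lies in all of them, and $F\le d$. Hence $z(v')\le d-2$, unless $F=d$ and $R=1$. In that last case all $d$ faces have the same support, whose nodes are disconnected from the external legs. Then
$$M_0(b')\ge(d-2)n'+2\ge2(d-1)+(d-2)(n'-3),$$
which suffices. $\square$

### 3.3 Cutting a graph in two

Fix a real number $\gamma\ge\max(1,x/4)$ and set
$$\Omega(N):=2\gamma-(\gamma-1)N .$$
We will prove bounds of the form $\omega\le\Omega(N)$ by induction on the number of vertices.

Let $P$ be an induced subgraph of a bubble, and $\tau$ a partial pairing of its white nodes with its black nodes. Let $U$ be the space of flows on $P$. Let $U_\tau\subset U$ be defined by $p(a)=p(\bar a)$ on the pairs of $\tau$ and $p(a)=0$ on unpaired nodes. We put
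$$g=\dim U-\dim U_\tau,\qquad h=|P|-|\tau|,$$
where $|\tau|$ is the number of pairs.

**Lemma 3.2.** If $P$ is non-empty, and $x\le3$ or $|P|\le5$, then some $\tau$ satisfies $Dg\le2\gamma(h-1)$.

*Proof.* Both $g$ and $h$ are additive over components, so we may assume that $P$ is connected.

If $P$ has unequal numbers of white and black nodes, it has at most $d(|P|-1)/2$ edges. The empty pairing gives $Dg\le\frac x2(|P|-1)\le2\gamma(h-1)$.

Otherwise $|P|=2r$, and we complete $P$ to a connected bubble by adding the missing edges. Flows extend by zero, so $g$ cannot decrease. We may thus assume that $P$ is a bubble, with $\dim U=(d-2)r+1$. A complete pairing has $h=r$ and defines a vacuum graph, with $F_\tau$ faces say. It satisfies $\dim U_\tau\ge\max(d-1,F_\tau-r)$. We distinguish the following cases.

* If $r=1$, the complete pairing has $g=0$.
* If $r=2$, then $P=Q_m$. Pairing along the $m$-fold edges gives $F_\tau=d+m$. Hence $g\le d-m-1\le(d-2)/2$, and $Dg\le2\gamma$.
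* If $x\le2$, any complete pairing has $Dg\le x(r-1)\le2(h-1)$.
* If $x=3$ and $r\ge D+2$, the empty pairing has $Dg=3r+D\le4r-2=2(h-1)$.

There remains $d=D=3$ with $r\in\{3,4\}$. It suffices to find a complete pairing with $F_\tau\ge r+3$, since then $3g\le3(r-2)\le2(r-1)$.

If two colors form more than one bicolored cycle, we pair along one of these colors. This gives $F_\tau\ge r+2+1$. Otherwise, in terms of the permutations $\sigma_c\in S_r$ describing $P$, the elements $\sigma_1\sigma_2^{-1}$, $\sigma_2\sigma_3^{-1}$ and $\sigma_3\sigma_1^{-1}$ are $r$-cycles with trivial product. Their signs force $r=3$, and the three $\sigma_c$ have the same parity. A pairing of the opposite parity has $F_\tau=6$. $\square$

A *cut* of a connected graph is a partition of its vertices into two non-empty connected subgraphs. Its *size* is the number of lines between them.

**Proposition 3.3.** Let $\mathcal G$ be connected, with $N\ge2$ and a cut of size $j$. Assume that $x\le3$ or $j\le5$. Then the vertices of $\mathcal G$ can be distributed between two connected non-vacuum graphs $\mathcal G_1$ and $\mathcal G_2$, with $N_1$ and $N_2$ legs, such that
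$$\omega(\mathcal G)-\Omega(N)\le\big[\omega(\mathcal G_1)-\Omega(N_1)\big]+\big[\omega(\mathcal G_2)-\Omega(N_2)\big].$$

*Proof.* Choose a side which carries an external leg of $\mathcal G$, and let $\mathcal G_1$ be the other side. Let $A$ be the set of the $j$ legs of $\mathcal G_1$ created by the cut. Apply Lemma 3.2 to the subgraph $P$ of $\partial\mathcal G_1$ induced by $A$. We define $\mathcal G_2$ from the chosen side by joining its cut ends according to $\tau$. The unpaired ends become external legs.

Consider the configurations counted by $z(\mathcal G)$. Their values on $A$ form a flow on $P$. Those for which this flow lies in $U_\tau$ form a subspace of codimension at most $g$. They restrict to configurations counted by $z(\mathcal G_2)$, and the kernel of this restriction has dimension $z(\mathcal G_1)$. Hence
$$z(\mathcal G)\le z(\mathcal G_1)+z(\mathcal G_2)+g .$$
Moreover $L=L_1+L_2+h$ and $N_1+N_2=N+2h$. The left side of the claimed inequality minus its right side is therefore at most $Dg-2\gamma(h-1)\le0$. $\square$

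### 3.4 Sufficiency

Call a splitting *basic* if $E=\varnothing$, or $|S|=|S'|=1$, or the tadpole has at most one line. For numbers $\eta_b\ge0$, consider the inequality
$$\frac D2\big[z_v(S)+z_v(S')\big]+\gamma|E|\le2n-\eta_b.\tag{3.4}$$

**Proposition 3.4.** Assume that one of the following holds for all bubbles of $\mathcal B$:

* (A) $x\le3$, and (3.4) holds whenever $|S|=|S'|=1$;
* (B) $x=4$, $n\le5$, $\eta_b=0$, and (3.4) holds for basic splittings;
* (C) $x\ge5$, $\gamma=x/4$, $n\le x/(x-4)$, and (3.4) holds for basic splittings.

Then every connected graph with $N\ge2$ satisfies $\omega\le\Omega(N)-\sum_i\eta_{b_i}$.

*Proof.* We use induction on the number $V$ of vertices. For $V=1$, take $|S|=|S'|=1$ in (3.4). By Lemma 2.2(a) it reads $Dz+\gamma(N-2)\le2L+N-\eta_b$, which is the claim.

Let $V\ge2$. In case (A), a leaf of a spanning tree defines a cut, and Proposition 3.3 completes the induction. From now on all valencies are at most $10$.

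*Reductions.* If $N=2$, we join the two legs and cut instead a line between distinct vertices. By Lemma 2.2(b), $\omega$ is unchanged. The graph stays connected, because each bubble has as many white as black nodes. We may therefore assume that the two legs lie on different vertices.

By Proposition 3.3, we may also assume that there is no cut of size at most $5$. Then no vertex separates $\mathcal G$. Indeed, one of the resulting components would be attached to that vertex by at most five lines. Each vertex is thus one side of a cut, and has at least six lines to other vertices.

*Case 1: all external legs lie on one vertex $b$.* Then $N=4$, and $b$ has valency $10$. Its other six nodes form a set $A$, attached to a connected six-point graph $\mathcal G_1$. We have $z(\mathcal G)\le z(\mathcal G_1)+k(A)$, so that
$$\omega(\mathcal G)\le\omega(\mathcal G_1)+Dk(A)-12 .$$
In case (B), equation (2.1) gives $Dk(A)\le3x=12$, and we conclude with $\Omega(6)\le\Omega(4)$.

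In case (C) we must have $x=5$ and $\gamma=5/4$. Inequality (3.4), with $S=A$ and $|S'|=1$, gives $Dk(A)\le\frac{25}2-2\eta_b$. We conclude with $\Omega(6)+\frac12=\Omega(4)$.

*Case 2: two distinct vertices carry external legs.* We use the $st$-numbering theorem [14]. It states that the vertices of a graph with no separating vertex can be ordered, with prescribed first and last vertex, so that every other vertex has both an earlier and a later neighbor. Choose such an order $v_1,\dots,v_V$, where $v_1$ and $v_V$ carry external legs.

View each $v_i$ as a tadpole, with the lines joining it to itself. Divide its legs into those attached to later vertices ($S_i$), those attached to earlier vertices ($S_i'$), and the external legs of $\mathcal G$ ($E_i$).

A configuration counted by $z(\mathcal G)$ which vanishes on $v_1,\dots,v_{i-1}$ restricts on $v_i$ to one counted by $z_{v_i}(S_i)$. The same argument applies to the reverse order. Hence
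$$z(\mathcal G)\le\sum_iz_{v_i}(S_i),\qquad z(\mathcal G)\le\sum_iz_{v_i}(S_i').\tag{3.5}$$

The only empty sets among the $S_i$ and $S_i'$ are $S_1'$ and $S_V$. We move one external leg into each of them, which by Lemma 2.2(a) does not affect (3.5). We now have a splitting at every vertex, with $\sum_i|E_i|=N-2$. These splittings are basic: a vertex with six lines to other vertices and $E_i\ne\varnothing$ has room for at most one line to itself.

Averaging the two bounds (3.5) and using (3.4), we find
$$Dz(\mathcal G)\le2L+N-\gamma(N-2)-\sum_i\eta_{b_i},$$
which is the claim. $\square$

*End of the proof of Theorem 2.3.* For $x\le4$, admissibility involves finitely many inequalities, which are strict when $E\neq\varnothing$. So (3.4) holds with $\eta_b=0$ for some $\gamma>1$. Proposition 3.4 then gives $\omega\le\Omega(N)$, and the model is renormalizable.

For $x\le3$, only splittings with $|S|=|S'|=1$ were used. For these, (2.2) says that $\omega(v)\le2$, strictly if $N>2$. Together with part 1, this gives part 3.

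Let $x\ge5$. Admissibility implies $\delta_b\geq0$ by definition. Conversely, assume that $\delta_b\ge0$. By (3.3),
$$x(n-1)\le DM(b)\le4n,\tag{3.6}$$
so $n\le x/(x-4)\le5$. A tadpole with $N\ge4$ then has at most three lines. Lemma 3.1 therefore covers all basic splittings with $E\neq\varnothing$, and yields (3.4) with $\gamma=x/4$ and $\eta_b=\delta_b$. Proposition 3.4 gives (2.3), hence renormalizability. Admissibility follows from part 1. $\square$

## 4 Renormalizable interactions

### 4.1 Quartic and sextic bubbles

**Proposition 4.1.** For all $d$ and $D$, connected quartic and sextic bubbles have respectively
$$\delta_{Q_m}=4-D(m-1),\qquad\delta_b=6-x-D\kappa .$$

*Proof.* For $n\le3$, Lemma 3.1 applies to every splitting. Thus $M(b)$ is the maximum of $2z_0+M_0(b')$ over all sequences of contractions as in Lemma 2.2(d), including the empty one.

For $Q_m$ we have $\lambda=2(d-m)$, so (3.1) gives $M_0(Q_m)=2(m-1)$. This formula also holds for the disconnected bubble $Q_d$. A contraction gives at most the same value. Hence $M(Q_m)=2(m-1)$.

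Let $b$ be sextic. Contracting a line parallel to $\mu\geq1$ edges leaves some $Q_m$, and gives the value $2(\mu+m-2)$. A second contraction gives at most this value.

Without any contraction, $\lambda=\min(d,2d-2\mu_{\max})$, where $\mu_{\max}$ is the largest edge multiplicity. Therefore
$$M_0(b)=\max\{2(d-2),\;d-2+2(\mu_{\max}-1)\}.$$
Since $2m\ge d$, the second entry does not exceed the value obtained by contracting along a $\mu_{\max}$-fold edge.

Now $\mu+m$ is the number of closed faces of a two-line tadpole. It equals $F_\tau-d$, where $\tau$ is the complete pairing which closes this tadpole. Conversely, cutting a line of any complete pairing $\tau$ gives a tadpole with $z\ge F_\tau-d-2$. We obtain
$$M(b)=2\max\big\{d-2,\ \max_\tau F_\tau-d-2\big\}.$$

Finally, $F_\tau$ is the total number of cycles of the permutations $\sigma_c\tau^{-1}$. If $\tau$ is the $i$-th even permutation, then
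$$F_\tau=3a_i+(a-a_i)+2(d-a)=2d+2a_i-a,$$
and similarly for odd $\tau$. Hence $M(b)=2(d-2+\kappa)$. $\square$

For melonic bubbles, $m=d-1$ or $\kappa=d-2$, and we recover the canonical dimensions $x-(x-2)n$ of [1].

### 4.2 Models without melonic interactions

*Proof of Theorem 2.4.* By (3.6), an admissible bubble requires $x\le8$. It has $n\le5$ for $x=5$, $n\le3$ for $x=6$, and $n=2$ for $x=7,8$. Twelve pairs $(d,D)$ satisfy $5\le x\le8$.

By Proposition 4.1, a quartic bubble is admissible exactly when $d/2\le m\le1+4/D$. A sextic bubble is admissible exactly when $D\kappa\le6-x$. A disconnected sextic bubble uses at most one permutation of each parity, so it has $\kappa\ge2$. All types selected in this way are therefore connected. The two conditions give Table 1, and have no solution for $(3,7)$ and $(3,8)$. $\square$

Each entry with $\delta_b=0$ has a two-point graph with $\omega=2$. It is either a tadpole or the *sunset*, in which $b$ and its mirror image are joined at all nodes but one. The sunset has $\omega=x(n-1)-4n+2$. Inserting such a graph into its own lines preserves the degree, and produces infinitely many divergent graphs. These models are therefore just-renormalizable. Examples are the rank-$3$ theory on ${\rm Spin}(4)$ with the $K_{3,3}$ interaction, and the rank-$4$ theory on ${\rm U}(2)$ with quartic necklaces. If instead all $\delta_b$ are positive, (2.3) leaves finitely many divergent graphs.

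For $x\ge6$, the exclusions do not rely on $G$ being Abelian. By the proofs above, each excluded bubble has a two-point graph with $\omega>2$ which is a sunset or is built by successive contractions as in Lemma 2.2(d). Such graphs are contractible. In particular, the rank-$4$ theory on ${\rm Spin}(4)$, with $x=12$, has no renormalizable interaction in this class.

For $(d,D)=(4,3)$, Theorem 2.4 answers the question left open in [6]: no bubble of valency above $6$ is renormalizable. We also find a third marginal sextic bubble, of type $(211|000)$, whereas [6] reports two. This is easy to check directly. Its six complete pairings have $8,6,6,8,8,8$ faces and $R=3$, so its two-point tadpoles have $\omega\le2$.

### 4.3 Melonic models revisited

The bounds $v_{\max}$ on the valency in [1] do not extend to non-melonic bubbles.

For $x=4$, a sextic bubble with $\kappa=0$ has $\delta_b=2$. By Lemma 3.1, it satisfies hypothesis (B) of Proposition 3.4 for $\gamma$ slightly above $1$, and is therefore admissible. Such bubbles exist for $d=3,4,6$. Each of the quartic models B, C and E of [1] can thus be enlarged by sextic interactions.

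For the model on ${\rm SU}(2)$ in rank $3$, there is no bound on the valency at all.

**Proposition 4.2.** For $d=D=3$, every connected bubble of girth at least $8$ is admissible.

The Tutte–Coxeter graph and its connected finite covers are bipartite and cubic, with girth at least $8$. They can be edge-colored by König's theorem, and so provide infinitely many examples.

*Proof.* By Theorem 2.3(3), it suffices to show that every tadpole has $F-R\le2L/3$.

Call a closed face *long* if it contains at least three lines. Call a line *marked* if it lies in a face of length one; there is at most one such face per line. Let $\Gamma$ be the graph whose vertices are the lines and whose edges are the faces of length two.

A cycle of length $\ell$ in $\Gamma$ lifts to a cycle in the bubble, of length $\ell$ if $\ell$ is even and $2\ell$ if $\ell$ is odd. Two marked lines at distance $\ell$ in $\Gamma$ give a cycle of length $2\ell+2$. Hence $\Gamma$ has no cycle of length at most $4$, and marked lines are at distance at least $3$.

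Consider a component of $\Gamma$ with $\nu$ lines, $f$ edges and $\mu$ marked lines. Let $s$ and $o$ count the incidences of its lines with long and with open faces, so that
$$3\nu=2f+\mu+s+o .$$
Its faces of length at most two have rank at least $\nu-\epsilon$, where $\epsilon=1$ if $\mu=0$ and $\epsilon=0$ otherwise. Share each long face equally among its lines. The component then contributes at most $f+\mu+s/3-\nu+\epsilon$ to $F-R$. This is at most $2\nu/3$ provided that
$$3\mu+6\epsilon\le\nu+s+3o.\tag{4.1}$$

If $\mu\ge1$, each marked line accounts for itself and for two neighbors, long incidences or open incidences. These sets are disjoint, which gives (4.1).

If $\mu=0$, inequality (4.1) is clear for $\nu\ge6$. For $3\le\nu\le5$, the absence of short cycles gives $f\le\nu$, hence $s+o\ge\nu$. For $\nu=2$ we have $s+o=4$. For $\nu=1$, it holds whenever $o\ge1$.

The only exceptions are isolated lines lying in three long faces. Suppose that there are $I$ of them, meeting $\varphi$ long faces in total. Their rows in the incidence matrix vanish on all shorter faces. These rows have rank at least $\varphi/3$, since a basis chosen among them must meet all $\varphi$ faces. This rank adds to the ranks counted above. Their total share of faces is some $\sigma\le\min(I,\varphi)$. They therefore contribute at most $\sigma-\varphi/3\le2I/3$. Summing over components gives the result. $\square$

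## 5 Summary and outlook

For TGFTs with closure constraint and Laplacian propagator, exactly eighteen pairs $(d,D)$ carry a connected power-counting renormalizable interaction. They are the eight melonic pairs and the ten of Table 1. For fifteen of them, Theorem 2.3 characterizes all renormalizable models. For the other three, it does so up to valency $10$. We end with the questions which this leaves open.

*Large valencies at $x=4$.* Admissibility remains necessary above valency $10$, but our estimate on cuts no longer applies. We do not know whether it is sufficient.

*Valencies $8$ and $10$ at $x=5$.* These bubbles are decided by the finite test $\delta_b\ge0$. We have not enumerated them.

*Subtraction of divergences.* We have not proved that all divergent graphs of the new models are contractible, nor a BPHZ theorem for them. For $x\geq5$, inequality (2.3) confines this problem to graphs with $N\le2x/(x-4)$ legs.

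*Other notions of renormalizability.* Definition 2.1 involves all connected graphs. Our upper bounds hold in particular for the face-connected graphs of [2]. Testing only those graphs, and allowing derivative interactions as counter-terms, may admit further bubbles.
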